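\documentclass[twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\sc Theorem}
\newtheorem{lem}[equation]{\sc Lemma}
\newtheorem{cor}[equation]{\sc Corollary}
\newtheorem{prop}[equation]{\sc Proposition}
\theoremstyle{remark}
\newtheorem*{defin}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{ex}{Example}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wG}{\widetilde\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pb}{\preceq_{\sf boundary}}
\newcommand{\lb}{\leq_{\sf boundary}}
\newcommand{\s}[1]{\mathsf{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf The boundary order for invariant subspace varieties is NP-hard}

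\bigskip
\parbox{10cm}{\footnotesize{\bf Abstract:}
The variety of short exact sequences of nilpotent operators with three given Jordan types has one stratum $\V_\Gamma$ for each Littlewood-Richardson tableau $\Gamma$, and the closures of the strata are its irreducible components. The boundary order is generated by the condition that $\V_{\wG}$ meets the closure of $\V_\Gamma$. For several classes of shapes it is known to be the dominance order. We show that in general it is NP-hard to decide, over every algebraically closed field.

The proof rests on a combinatorial rule. Two tableaux in boundary relation give rise to a balanced metric tree, and if their hives differ by at most one in each entry, then the existence of such a tree is also sufficient. For these pairs the boundary order does not depend on the field and is NP-complete. We also show that the boundary order is strictly larger than the degeneration order.}

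\medskip
\parbox{10cm}{\footnotesize{\bf MSC 2020:} 14L30, 16G20, 47A15, 05E10, 68Q17.}

\medskip
\parbox{10cm}{\footnotesize{\bf Key words:} Nilpotent operator, Invariant subspace, Littlewood-Richardson tableau, Hive, Degeneration, NP-completeness.}
\end{center}

\section{Introduction}

Many closure relations in linear algebra can be read off from a short list of inequalities. The model is the theorem of Gerstenhaber and Hesselink: to see whether one nilpotent operator degenerates to another, one compares partial sums of their Jordan types. One would like to have such a theorem for an operator together with an invariant subspace. We show that there is no comparably simple test unless ${\rm P}={\rm NP}$, and we identify the combinatorics responsible for this.

Let $k$ be an algebraically closed field. For a partition $\alpha$ put $N_\alpha=\bigoplus_ik[T]/(T^{\alpha_i})$. Let $\V_{\alpha,\gamma}^\beta\subset{\rm Hom}_k(N_\alpha,N_\beta)$ be the variety of $k[T]$-linear embeddings with cokernel isomorphic to $N_\gamma$. An embedding with image $A$ has the Littlewood-Richardson (LR-) tableau $\Gamma=[\gamma^{(0)},\gamma^{(1)},\ldots]$, where $\gamma^{(i)}$ is the type of $N_\beta/T^iA$. We call $(\alpha,\beta,\gamma)$ the shape of $\Gamma$. The embeddings with tableau $\Gamma$ form a locally closed set $\V_\Gamma$, given by rank conditions. The closures $\overline\V_\Gamma$ are the irreducible components of $\V_{\alpha,\gamma}^\beta$. Kosakowska and Schmidmeier \cite{ks} study how they fit together by means of the relation
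$$\Gamma\pb\wG\quad\Longleftrightarrow\quad\V_{\wG}\cap\overline\V_\Gamma\neq\emptyset$$
and its transitive closure, the {\it boundary order} $\lb$. This order implies the dominance order. The two agree if $\beta\setminus\gamma$ is a horizontal and vertical strip or if $\alpha_1\leq2$, but not in general \cite{ks,kst}.

To state the results we encode tableaux as hives. Let $r$ be the number of parts of $\beta$. Fill up all partitions with zeros to length $r$, and write $\sigma_m(\lambda)$ for the sum of the $m$ smallest entries of $\lambda$. On the triangle $\Delta_r=\{(a,b,c)\in\Z_{\geq0}^3:a+b+c=r\}$ define
\begin{equation}\label{eq-hive}
h_\Gamma(a,b,c)=\max_{0\leq i\leq\alpha_1}\big(\sigma_{b+c}(\gamma^{(i)})-ib\big).
\end{equation}
For two tableaux of the same shape, the difference $d=h_{\wG}-h_\Gamma$ is supported on {\it interior} points, those with $abc\neq0$. The dominance order is the condition $d\geq0$ (Lemma~\ref{lem-hive}). We call the pair $(\Gamma,\wG)$ {\it thin} if $d$ takes only the values $0$ and $1$.

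\subsection{The complexity of the boundary order}

We take the size of a tableau to be the number of boxes of $\beta$. Thus the following result does not depend on writing large numbers in binary.

\begin{thm}\label{thm-hard}
For every algebraically closed field $k$, it is NP-hard to decide whether two LR-tableaux of the same shape satisfy $\Gamma\lb\wG$. Restricted to thin pairs, the problem is NP-complete. Both statements also hold for $\pb$.
\end{thm}

\subsection{A combinatorial rule}

Let $e_0,e_1,e_2$ be the unit vectors of $\Z^3$ and put
$$\eps_0=e_1-e_2,\qquad\eps_1=e_2-e_0,\qquad\eps_2=e_0-e_1.$$
We make $\Delta_r$ a quiver with arrows $v\to v+\eps_i$. Let $\langle v,w\rangle$ be $1$ if $v\to w$, be $-1$ if $w\to v$, and be $0$ otherwise. For a function $h$ on $\Delta_r$ and an interior point $v$ put
$$g_h(v)=\sum_w\langle v,w\rangle h(w)=\sum_{i=0}^2\big(h(v+\eps_i)-h(v-\eps_i)\big).$$

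A {\it tree} on a finite set is a symmetric function $\delta$ from pairs of distinct elements to $\mathbb Q_{>0}$ such that, for any three elements, the least of the three values occurs at least twice. One may picture the elements as the leaves of a rooted metric tree, with $\delta(x,y)$ the depth at which the paths to $x$ and $y$ separate.

\begin{defin}
Let $h=h_\Gamma$ and suppose $d=h_{\wG}-h\geq0$. Let $I$ be a set with $d(v)$ elements of colour $v$ for each $v$, and write $v_x$ for the colour of $x$. A {\it balanced tree} for $(\Gamma,\wG)$ is a tree $\delta$ on $I\sqcup\{*\}$ such that
\begin{equation}\label{eq-bal}
g_h(v_x)\,\delta(x,*)+\sum_{y\in I\setminus\{x\}}\langle v_x,v_y\rangle\,\delta(x,y)=0\qquad\text{for all }x\in I.
\end{equation}
\end{defin}

\begin{thm}\label{thm-tree}
Let $\Gamma$, $\wG$ be LR-tableaux of the same, arbitrary, shape.
\begin{enumerate}
\item[(a)] If $\Gamma\pb\wG$, then $d\geq0$ and the pair has a balanced tree.
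\item[(b)] If the pair is thin and has a balanced tree, then $\Gamma\pb\wG$.
\end{enumerate}
In particular, for thin pairs neither $\pb$ nor $\lb$ depends on $k$.
\end{thm}

For pairs which are not thin we prove only the necessity of the tree condition. We do not decide whether the unrestricted problem lies in NP, or whether it is independent of $k$.

\subsection{Comparison with degenerations}

The group ${\rm Aut}(N_\alpha)\times{\rm Aut}(N_\beta)$ acts on $\V_{\alpha,\gamma}^\beta$. Write $\Gamma\preceq_{\sf deg}\wG$ if the closure of a single orbit in $\V_\Gamma$ meets $\V_{\wG}$, and let $\leq_{\sf deg}$ be the transitive closure. The sufficient conditions for the boundary order in \cite{ks,ks-box} all produce such degenerations. They cannot account for the whole order.

\begin{thm}\label{thm-deg}
The order $\leq_{\sf deg}$ is strictly contained in $\lb$. The two differ for $\alpha=\gamma=(6,4,2)$, $\beta=(9,7,5,3)$.
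\end{thm}

\subsection{Related results}

The closest earlier work is \cite{ks,kst} and the sequel \cite{ks-box}. The latter shows that box moves give boundary relations for tableaux which are unions of columns, and remarks that the general poset may be difficult to determine.

Hives are due to Knutson and Tao \cite{kt}. Speyer \cite{sp} and Kamnitzer \cite{ka} obtain them from valuations of determinants, and Kamnitzer uses them to label components of convolution fibres; see also \cite{aw}. The coordinates $f_p$ below, the quiver, and the relations between adapted bases come from Fock and Goncharov \cite{fg}. The passage from these coordinates to lattices is due to Goncharov and Shen \cite{gs} and to Le \cite{le}. Thus Section~\ref{sec-frames} is essentially known; we include proofs because we need the statements in families and in all characteristics. Testing regularity one coordinate at a time is an idea from \cite{bfz}. Trees attached to non-archimedean discs in cluster varieties are central in the work of Keel and Yu \cite{ky}, although we use none of their results.

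\subsection{Organization of this paper}

Section~\ref{sec-frames} translates embeddings into triples of lattices and introduces coordinates for them. In Section~\ref{sec-tree} we follow the zeros of these coordinates in a one-parameter family and obtain Theorem~\ref{thm-tree}. In Section~\ref{sec-hard} we encode the exact cover problem in balanced trees, which gives Theorem~\ref{thm-hard}. Theorem~\ref{thm-deg} is proved in Section~\ref{sec-deg}.

\section{Tableaux, hives and frames}\label{sec-frames}

In this section we attach a hive to each embedding, and we construct embeddings with a given hive from prescribed determinants.

\subsection{The hive of an embedding}

\begin{defin}
A function $h:\Delta_r\to\Z$ is a {\it hive} if it satisfies the rhombus inequalities
\begin{equation}\label{eq-rh}
h(q+2e_i)+h(q+e_j+e_l)\geq h(q+e_i+e_j)+h(q+e_i+e_l)
\end{equation}
for $q\in\Delta_{r-2}$ and $\{i,j,l\}=\{0,1,2\}$. It is {\it strict} if all of them are strict.
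\end{defin}

Our sign is opposite to that of \cite{kt}. Adding two inequalities with the same $q$ shows that a hive is convex along every line parallel to a side of $\Delta_r$.

\begin{notation}
A {\it frame} over a field is a triple $(U,V,W)$ of invertible $r\times r$ matrices, with columns $u_i,v_i,w_i$. For $p=(a,b,c)\in\Delta_r$ put
$$f_p=\det(u_1,\ldots,u_a,v_1,\ldots,v_b,w_1,\ldots,w_c).$$
As polynomials in the matrix entries, the $f_p$ are irreducible and pairwise non-proportional.

Let $F$ be an infinite field and $\ord$ the $T$-adic valuation of $F((T))$. For three $F[[T]]$-lattices $L=(L_0,L_1,L_2)$ in $F((T))^r$, let $h_L(p)$ be the least value of $\ord f_p$ for $u_i\in L_0$, $v_i\in L_1$, $w_i\in L_2$. The coefficient $\omega_p$ of $T^{h_L(p)}$ in $f_p$ is a nonzero polynomial function of the residues of these vectors in the spaces $L_j/TL_j$. Hence general bases of the three lattices satisfy $\ord f_p=h_L(p)$ for all $p$.

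The lattices of an embedding $A\subset B$ of shape $(\alpha,\beta,\gamma)$ over $F$ are $L_0=F[[T]]^r$, the kernel $L_2$ of a projective cover $L_0\to B$, and the preimage $L_1$ of $A$. Isomorphic embeddings give triples which differ by an automorphism of $L_0$.
\end{notation}

\begin{lem}\label{lem-hive}
For every triple $L$, the function $h_L$ is a hive. If $L$ belongs to an embedding with tableau $\Gamma$, then $h_L=h_\Gamma$ and
\begin{equation}\label{eq-leg}
\sigma_m(\gamma^{(i)})=\min_{0\leq b\leq m}\big(h_\Gamma(r-m,b,m-b)+ib\big).
\end{equation}
The values of $h_\Gamma$ at $(r-m,m,0)$, $(r-m,0,m)$ and $(0,r-m,m)$ are $\sigma_m(\gamma)$, $\sigma_m(\beta)$ and $|\gamma|+\sigma_m(\alpha)$. Finally, $\Gamma\leq_{\sf dom}\wG$ if and only if $h_\Gamma\leq h_{\wG}$.
\end{lem}

\begin{proof}
For $q=(a,b,c)\in\Delta_{r-2}$, let $[xy]$ be the determinant of $x$, $y$ and the first $a$, $b$, $c$ columns of $U$, $V$, $W$. We have the Pl\"ucker relation
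\begin{equation}\label{eq-pl}
[uu'][vw]=[uv][u'w]-[uw][u'v].
\end{equation}
Apply it to general bases, with $u=u_{a+1}$, $u'=u_{a+2}$, $v=v_{b+1}$, $w=w_{c+1}$. This gives \eqref{eq-rh} for $i=0$, and the other cases are symmetric.

By the theory of elementary divisors, if $L_0/L'$ has type $\lambda$, then $\sigma_m(\lambda)$ is the least order of a determinant of $r-m$ vectors of $L_0$ and $m$ vectors of $L'$. This gives the values of $h_L$ on the three sides. Taking $L'=T^iL_1+L_2$ and expanding multilinearly, we obtain \eqref{eq-leg} with $h_L$ in place of $h_\Gamma$.

The integer valued function $b\mapsto h_L(r-m,b,m-b)$ is convex, and it is non-increasing since $L_2\subset L_1$. So every $b$ attains the minimum in \eqref{eq-leg} for some integer $i\geq0$. As $\gamma^{(i)}=\beta$ for $i\geq\alpha_1$, it follows that $h_L$ is given by \eqref{eq-hive}. The dominance order of \cite{ks} is equivalent to $\sigma_m(\gamma^{(i)})\leq\sigma_m(\widetilde\gamma^{(i)})$ for all $i,m$, so the last claim follows from \eqref{eq-hive} and \eqref{eq-leg}.
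\end{proof}

\subsection{Frames with prescribed determinants}

Here the ground field is arbitrary. A frame is {\it regular} if all $f_p$ are nonzero. Write $U_a$ for the span of $u_1,\ldots,u_a$, and define $V_b$, $W_c$ likewise.

Consider a regular frame and $q=(a,b,c)\in\Delta_{r+1}$ with $1\leq a\leq r$. The whole space is $U_{a-1}\oplus V_b\oplus W_c$, so there is a unique vector
$$u_q\in V_b+W_c\qquad\text{with}\qquad u_q\equiv u_a\pmod{U_{a-1}}.$$
We say that $u_q$ belongs to {\it row} $a$. All vectors of row $1$ equal $u_1$. The vectors $v_q$ and $w_q$ are defined symmetrically. The frame is {\it adapted} if $u_i\in V_{r+1-i}$ and $v_i,w_i\in U_{r+1-i}$ for all $i$, that is, if
\begin{equation}\label{eq-ad}
u_i=u_{(i,r+1-i,0)},\qquad v_i=v_{(r+1-i,i,0)},\qquad w_i=w_{(r+1-i,0,i)}.
\end{equation}

\begin{lem}\label{lem-exist}
Any family $(f_p)_{p\in\Delta_r}$ of nonzero scalars is the family of determinants of an adapted frame.
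\end{lem}

\begin{proof}
Choose $U$ diagonal and $V$ antidiagonal so that the values with $c=0$ are correct. For $c\geq1$, the determinant $f_{(a,b,c)}$ is a nonzero multiple of the minor of $W$ in rows $a+1,\ldots,a+c$ and columns $1,\ldots,c$. The cofactor of the entry $(a+c,c)$ in this minor is a nonzero multiple of $f_{(a,b+1,c-1)}$. So we can take $W$ lower triangular and solve for its entries, by increasing $c$ and then by increasing $a$. Finally, replace the columns by the right hand sides of \eqref{eq-ad}. This change is unitriangular and preserves all $f_p$.
\end{proof}

\begin{lem}\label{lem-id}
In a regular frame the following hold, with signs depending only on $q\in\Delta_{r+1}$.
\begin{enumerate}
\item[(a)] If $q$ is not a corner, then $f_{q-e_0}u_q\pm f_{q-e_1}v_q\pm f_{q-e_2}w_q=0$. Here a term is omitted if the corresponding coordinate of $q$ is zero.
\item[(b)] If all coordinates of $q$ are positive, then
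$$u_{q+e_0-e_2}-u_{q+e_0-e_1}=\rho_qu_q,\qquad\rho_q=\pm\frac{f_{q-e_0}\,f_{q+e_0-e_1-e_2}}{f_{q-e_1}\,f_{q-e_2}}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=(a,b,c)$. Cramer's rule gives a linear relation between the $r+1$ vectors $u_1,\ldots,u_a,v_1,\ldots,v_b,w_1,\ldots,w_c$. Its part in $U_a$ lies in $V_b+W_c$ and has coefficient $\pm f_{q-e_0}$ at $u_a$, so it equals $\pm f_{q-e_0}u_q$. The same applies to the other parts, and (a) follows.

In (b), call the two vectors on the left $u'$ and $u''$. Their difference lies in $U_a\cap(V_b+W_c)$, which is spanned by $u_q$. Let $\kappa$ be the coefficient of $w_c$ in $u''\in V_{b-1}+W_c$. Substituting $u''$ for $u_{a+1}$ in $f_{(a+1,b-1,c-1)}$ gives $f_{q+e_0-e_1-e_2}=\pm\kappa f_{q-e_1}$. Now substitute $u'$, $u''$, $u_q$ for $u_a$ in $f_{(a,b,c-1)}$. The results are $0$, $\pm\kappa f_{q-e_0}$ and $f_{q-e_2}$, which determines $\rho_q$.
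\end{proof}

Let $v$ be an interior point of $\Delta_r$. The determinant $f_v$ occurs in the denominator of $\rho_q$ only for $q=v+e_1$ and $q=v+e_2$. Adding these two fractions gives
\begin{equation}\label{eq-E}
\rho_{v+e_1}+\rho_{v+e_2}=\frac{\pm E_v}{f_v\,f_{v+\eps_0}\,f_{v-\eps_0}},\qquad
E_v=\prod_{i=0}^2f_{v+\eps_i}\pm\prod_{i=0}^2f_{v-\eps_i}.
\end{equation}
This defines the binomial $E_v$. Its sign depends only on $v$, and its value will not matter. If $v=(a,b,c)$, then Lemma~\ref{lem-id}(b) also gives
\begin{equation}\label{eq-two}
u_{v+e_0+\eps_0}-u_{v+e_0-\eps_0}=(\rho_{v+e_1}+\rho_{v+e_2})\,u_{v+e_2}+\rho_{v+e_1}\rho_{q'}\,u_{q'},
\end{equation}
where $q'=v-e_0+e_1+e_2$ and the last term is absent for $a=1$. In the product $\rho_{v+e_1}\rho_{q'}$ the factor $f_v$ cancels.

\begin{lem}\label{lem-reg}
\begin{enumerate}
\item[(a)] As polynomials in the entries of $U$, $V$, $W$, the determinant $f_v$ divides $E_v$.
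\item[(b)] Let $D$ be a discrete valuation ring. Consider a regular adapted frame over its fraction field with $U\in\GL_r(D)$. Suppose that all $f_p$ are units of $D$, with the possible exception of one $f_v\in D$ for which $v$ is interior and $f_v$ divides $E_v$. Then $V,W\in\GL_r(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Localize the polynomial ring at the prime $(f_v)$. Then $U$ is invertible, and $u_q$ is defined over this ring for $q\neq v+e_0$, since $f_{q-e_0}$ is a unit. The coefficient of $u_a$ in \eqref{eq-two} is $\rho_{v+e_1}+\rho_{v+e_2}$, so this sum lies in the local ring. The claim follows from \eqref{eq-E}.

(b) We show by induction on the row that $u_q\in D^r$ for $q\neq v+e_0$, and that $f_vu_{v+e_0}\in D^r$. Row $i$ has $u_i$ at one end, and we move along it using Lemma~\ref{lem-id}(b). A step $\rho_qu_q$ lies in $D^r$ unless $q$ is $v+e_1$ or $v+e_2$. This includes the case $q=v+e_0$, where $f_v$ divides $\rho_q$. The two exceptional steps lead into and out of $u_{v+e_0}$. Each lies in $f_v^{-1}D^r$, and their sum lies in $D^r$ by \eqref{eq-E} and \eqref{eq-two}. This completes the induction.

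In particular the vectors $u_{(i,0,r+1-i)}$ lie in $D^r$. They arise from $U$ by a unitriangular change, so they form a basis of $D^r$. By \eqref{eq-ad} and Lemma~\ref{lem-id}(a), the columns of $W$ are unit multiples of these vectors, and the columns of $V$ are unit multiples of the columns of $U$.
\end{proof}

\subsection{The lattices of an adapted frame}

\begin{prop}\label{prop-real}
Consider a regular adapted frame over $F((T))$ for which $h(p)=\ord f_p$ is a hive. Then the lattices $L_0,L_1,L_2$ spanned by $U,V,W$ satisfy $h_L=h$.
\end{prop}

\begin{proof}
By \eqref{eq-rh}, all $\rho_q$ lie in $F[[T]]$. By Lemma~\ref{lem-id}(b) and induction, each vector in row $i$ differs from $u_i$ by an $F[[T]]$-combination of $u_1,\ldots,u_{i-1}$. So any choice of one vector from each row is a basis of $L_0$. The same holds for the $v_q$ and the $w_q$.

Clearly $h_L\leq h$. Fix $p=(a,b,c)$. Multiplying $U$, $V$, $W$ by powers of $T$ changes $h$ and $h_L$ by the same linear function. So we may assume that $h$ is constant on a triangle $\{p'+e_0,p'+e_1,p'+e_2\}$ which contains $p$. Then \eqref{eq-rh} and convexity along lines give $h(p)\leq h(p+e_i-e_j)$ for every neighbour of $p$.

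Let $\Lambda$ be the lattice spanned by the $r$ vectors in $f_p$. We claim that $L_0\subset\Lambda$. Consider the following property of a point $x\in\Delta_r$:
$$h(x)\leq h(x+e_0-e_j)\quad\text{for those $j\in\{1,2\}$ with }x+e_0-e_j\in\Delta_r.$$
It holds for $p$. It passes from $x$ to $x+e_0-e_j$, by convexity in the direction $e_0-e_j$ and by \eqref{eq-rh} for $q=x-e_1-e_2$. So it holds along any path from $p$ to $(r,0,0)$ with steps $e_0-e_1$ and $e_0-e_2$.

Let $x\neq(r,0,0)$ be on such a path and put $q=x+e_0$. Lemma~\ref{lem-id}(a) writes $u_q$ as an $F[[T]]$-combination of $v_q$ and $w_q$. These lie in $\Lambda$, since the last two coordinates of $q$ are at most $b$ and $c$. Thus $\Lambda$ contains a vector from each of the rows $a+1,\ldots,r$, as well as $u_1,\ldots,u_a$. This proves the claim. By symmetry $L_1,L_2\subset\Lambda$, and so $h_L(p)\geq\ord f_p=h(p)$.
\end{proof}

\begin{cor}\label{cor-real}
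Let $h$ be a hive with $h(r,0,0)=0$, $h(r-1,1,0)\geq0$, $h(r-1,0,1)>0$ and $h(0,r-1,1)\geq h(0,r,0)$. Then $h=h_\Gamma$ for the LR-tableau $\Gamma$ given by \eqref{eq-leg}.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem-exist} and Proposition~\ref{prop-real} to $f_p=T^{h(p)}$. The inequalities say that $L_1\subset L_0$, $L_2\subset TL_0$ and $L_2\subset L_1$. Take the tableau of $L_1/L_2\subset L_0/L_2$.
\end{proof}

\section{The boundary relation and balanced trees}\label{sec-tree}

In this section $\Gamma$, $\wG$ have the same shape, $h=h_\Gamma$ and $d=h_{\wG}-h$. We put $K=k((s))$ and $R=k[[s,T]]$, and we write $\nu$ for the $s$-adic valuation on an algebraic closure $\overline K$.

\subsection{One-parameter families}

An {\it arc from $\Gamma$ to $\wG$} is a $k[[s]][T]$-linear map $N_\alpha\otimes k[[s]]\to N_\beta\otimes k[[s]]$ which is an embedding with tableau $\Gamma$ over $K$, and an embedding with tableau $\wG$ modulo $s$. By curve selection, such an arc exists if and only if $\Gamma\pb\wG$.

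\begin{defin}
A family $f_p=T^{h(p)}F_p$, with $F_p\in R$ for $p\in\Delta_r$, is {\it admissible} if
\begin{enumerate}
\item[(F1)] $F_p(s,0)\neq0$ and $\ord F_p(0,T)=d(p)$ for all $p$,
\item[(F2)] the $F_p$ are pairwise coprime in $R$,
\item[(F3)] $F_v$ divides $E_v$ for each interior point $v$.
\end{enumerate}
\end{defin}

\begin{lem}\label{lem-arc}
For every arc from $\Gamma$ to $\wG$, the three lattices of its generic fibre have bases whose determinants form an admissible family.
\end{lem}

\begin{proof}
Let $\mathcal L_2\subset\mathcal L_1\subset\mathcal L_0=R^r$ be the kernel of $R^r\to N_\beta\otimes k[[s]]$ and the preimage of the image of the arc. The quotients $\mathcal L_0/\mathcal L_j$ are finite and free over $k[[s]]$. By the Auslander-Buchsbaum formula the $\mathcal L_j$ are free of rank $r$. They contain $T^{\beta_1}\mathcal L_0$, so after truncation they have bases $U,V,W$ with entries in $k[[s]][T]$. The determinants of these matrices are powers of $T$ times units of $R$. Their columns are bases of the lattices of both fibres of the arc.

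Replace the frame by $(Ug_0,Vg_1,Wg_2)$ with $g=(g_0,g_1,g_2)\in\GL_r(k)^3$. This group is Zariski dense in $\GL_r(\overline K)^3$, so we may avoid any proper closed subset of the latter. By Lemma~\ref{lem-hive}, applied to both fibres, (F1) holds for general $g$.

Let $p\neq p'$. If $U$, $V$, $W$ are invertible at $T=t\in\overline K$, then the $g$ with $f_p(t)=f_{p'}(t)=0$ form a set of codimension at least two. So for general $g$ there is no such $t$. On the other hand, by (F1) and Weierstrass preparation, a common prime factor of $F_p$ and $F_{p'}$ has a root $t$ with $0<\nu(t)<\infty$, and the three matrices are invertible there. This proves (F2). Condition (F3) is Lemma~\ref{lem-reg}(a).
\end{proof}

\begin{lem}\label{lem-conv}
If there is an admissible family, then $\Gamma\pb\wG$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-exist} there is an adapted frame over the fraction field of $R$ with determinants $f_p$. Acting by ${\rm SL}_r$, we may assume that $U={\rm diag}(f_{(r,0,0)},1,\ldots,1)$. On the sides of $\Delta_r$ we have $d=0$, so there $F_p$ is a unit. In particular $U\in\GL_r(R)$. By (F2) and (F3), Lemma~\ref{lem-reg}(b) applies at every prime of height one of the normal domain $R[T^{-1}]$. Hence $V,W\in\GL_r(R[T^{-1}])$.

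The images of the frame over $K((T))$ and over $k((T))$ are regular and adapted. By (F1) and Proposition~\ref{prop-real}, their lattices have the hives $h_\Gamma$ and $h_{\wG}$. So in both fibres the lattices are nested, and by \eqref{eq-leg} they define embeddings with tableaux $\Gamma$ and $\wG$.

It remains to see that they form an arc. The matrices $U^{-1}V$ and $V^{-1}W$ have entries in $R[T^{-1}]\cap K[[T]]=R$. The generic fibre shows that all $m\times m$ minors of $V^{-1}W$ are divisible by $T^{\sigma_m(\alpha)}$. The special fibre shows that one of the quotients is a unit. Since $R$ is local, the usual elimination brings $V^{-1}W$ into Smith normal form over $R$, and its cokernel is $N_\alpha\otimes k[[s]]$. Likewise the cokernel of $U^{-1}W$ is $N_\beta\otimes k[[s]]$. The map between the cokernels induced by $U^{-1}V$ is the required arc.
\end{proof}

\subsection{The zeros of the determinants form a tree}

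\begin{proof}[Proof of Theorem~\ref{thm-tree}]
(a) Take an admissible family from Lemma~\ref{lem-arc}. Then $d\geq0$. By Weierstrass preparation, $F_w$ is a unit times a product of $d(w)$ factors $T-t_x$, where $t_x\in\overline K$ and $0<\nu(t_x)<\infty$. Give these indices $x$ the colour $w$ and put $t_*=0$. By (F2), roots of different colours are different. Define $\delta(x,y)=\nu(t_x-t_y)$, replacing $\infty$ by a number larger than all finite values. This is a tree.

If $x$ has colour $v$ and $w\neq v$, then
\begin{equation}\label{eq-val}
\nu\big(f_w(t_x)\big)=h(w)\,\delta(x,*)+\sum_{v_y=w}\delta(x,y).
\end{equation}
By (F3) we have $E_v(t_x)=0$, so the two monomials of $E_v$ have the same valuation at $t_x$. By \eqref{eq-val}, this is Equation~\eqref{eq-bal}.

(b) Now $I$ is the support $S$ of $d$. After scaling we may assume that $\delta$ takes integer values. There are $t_v\in sk[[s]]$ for $v\in S$ such that, with $t_*=0$, we have $\nu(t_x-t_y)=\delta(x,y)$ for all $x\neq y$. Indeed, to add a new element $x$, choose $y$ among the previous ones with $\delta(x,y)$ maximal, and put $t_x=t_y+\zeta s^{\delta(x,y)}$ with $\zeta\in k$ general.

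Put $F_p=c_p(T-t_p)$ for $p\in S$ and $F_p=c_p$ otherwise, with units $c_p\in k[[s]]$ to be chosen. Then (F1) and (F2) hold, and (F3) says that $E_v(t_v)=0$ for $v\in S$. By \eqref{eq-val} and \eqref{eq-bal}, the two monomials of $E_v(t_v)$ have the same valuation. So the condition has the form
$$\prod_{i=0}^2\frac{c_{v+\eps_i}}{c_{v-\eps_i}}=\text{a given unit of }k[[s]].$$
Start with all $c_p=1$ and run through $S$ in order of non-decreasing scalar product with $\eps_0$. The unknown $c_{v+\eps_0}$ occurs in no equation before that of $v$, and we use it to solve this equation. The resulting family is admissible, and Lemma~\ref{lem-conv} applies.

For the last statement, note that by (a) hives increase along a chain of boundary relations. So if the ends of a chain form a thin pair, every step is thin.
\end{proof}

\subsection{Three and four Jordan blocks}

\begin{cor}
Suppose $\beta$ has three parts. If $\alpha_2+\gamma_2=\beta_2$, the boundary order is the dominance order, which is a total order. Otherwise the irreducible components of $\V_{\alpha,\gamma}^\beta$ are pairwise disjoint.
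\end{cor}

\begin{proof}
The only interior point is $v=(1,1,1)$, and $g_h(v)=\alpha_2+\gamma_2-\beta_2$ by Lemma~\ref{lem-hive}. By Corollary~\ref{cor-real}, the tableaux correspond to an interval of values $h(v)$. Equation~\eqref{eq-bal} reads $g_h(v)\delta(x,*)=0$. If $g_h(v)=0$, apply Theorem~\ref{thm-tree}(b) to consecutive values. Otherwise all strata are closed, by Theorem~\ref{thm-tree}(a).
\end{proof}

\begin{ex}
For $\alpha=(3,1)$, $\beta=(4,3,2,1)$, $\gamma=(3,2,1)$ there are three tableaux. At the interior points $v=(1,1,2)$, $w=(2,1,1)$ and $(1,2,1)$, their hives $h,h',h''$ take the values $(3,1,3)$, $(4,1,3)$ and $(4,2,3)$. One finds $g_h(v)=0$ and $g_{h'}(w)=0$, so consecutive tableaux are in boundary relation. For the outer pair, Equation~\eqref{eq-bal} at $v$ reads $-\delta(v,w)=0$, which is impossible. This recovers the example in \cite[Section~3.3]{ks} showing that $\pb$ is not transitive.
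\end{ex}

\section{The boundary order is NP-hard}\label{sec-hard}

When $g_h$ is large, Equation~\eqref{eq-bal} becomes the conservation law of a flow, and the tree condition restricts the flow on triangles. We make this precise and then use the triangles as switches.

\subsection{From trees to flows}

\begin{notation}
Identify the affine lattice containing $\Delta_r$ with $\Z^2$ so that $\eps_0,\eps_1,\eps_2$ become $(1,0)$, $(0,1)$, $(-1,-1)$. We regard a finite set $S\subset\Z^2$ as a full subquiver. A {\it triangle} is an oriented $3$-cycle. For a function $\psi\geq0$ on the arrows of $S$, let $\dv\psi(v)$ be the outflow minus the inflow at $v$. Given $\theta:S\to\Z$, we call $\psi$ a {\it $\theta$-flow} if $\dv\psi=\theta$.

We call $\psi$ {\it sparse} if it is nonzero on at most one arrow of each triangle. It is {\it of forest type} if $S$ can be partitioned into subsets such that each induces a tree in the sense of graph theory, and $\psi$ vanishes on all arrows between different subsets.
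\end{notation}

We use Gale's theorem \cite{gale} in the following form. A finite quiver has a $\theta$-flow if and only if the total sum of $\theta$ is zero and $\sum_{v\in C}\theta(v)\leq0$ for every set $C$ of vertices which no arrow leaves.

\begin{prop}\label{prop-flow}
Let $S\subset\Z^2$ be a finite set in which no two triangles share an arrow, and let $\theta:S\to\Z$. In time polynomial in the diameter of $S$ and in $\max|\theta|$, one can construct a thin pair $(\Gamma,\wG)$ with the following properties.
\begin{enumerate}
\item[(a)] If there is a $\theta$-flow of forest type, then $\Gamma\pb\wG$.
\item[(b)] If $\Gamma\lb\wG$, then there is a sparse $\theta$-flow.
\end{enumerate}
\end{prop}

\begin{proof}
Place $S$ in the interior of $\Delta_r$, with $r$ linear in the diameter of $S$, and take the origin of $\Z^2$ in $S$. Put $M=3|S|+1$. We want a hive $h$ with
\begin{equation}\label{eq-g}
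g_h(v)=-M\theta(v)-\sum_{w\in S}\langle v,w\rangle\qquad(v\in S).
\end{equation}
Extend the right hand side by zero to $\Z^2$. Let $X_i$ be the shift of functions by $\eps_i$. Since $X_0X_1X_2=1$, we have $g_h=(X_0-1)(X_1-1)(X_2-1)h$. Each factor has a right inverse, given by summation along lines starting from a transversal coordinate axis. Three summations give an integer solution $h_0$ of \eqref{eq-g} whose values on $\Delta_r$ are polynomially bounded. Put
$$h(a,b,c)=h_0(a,b,c)+C(a^2+b^2+c^2)+C'(b+2c)+C''.$$
The added terms do not change $g_h$. The quadratic term adds $2C$ to the slack of each rhombus inequality. Choose $C$ so that all slacks are at least $2$, and then $C',C''$ so that Corollary~\ref{cor-real} applies. Polynomially bounded integers suffice. Now $h$ and $h+1_S$ are hives which agree on the sides of $\Delta_r$. Let $\Gamma$, $\wG$ be their tableaux. They have $h(0,0,r)$ boxes and are computed by \eqref{eq-leg}.

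(a) Let $\psi$ be a $\theta$-flow of forest type. If $v\neq w$ lie in the same part, let $\delta(v,w)=1+M\mu$, where $\mu$ is the minimum of $\psi$ on the path joining them in that part. Give all other pairs in $S\sqcup\{*\}$ the value $1$. This is a tree: for three points in one part, each arrow on one of the three joining paths lies on two of them, and for any other triple two values equal $1$. On each arrow of $S$ we have $\delta=1+M\psi$. So \eqref{eq-bal} follows from \eqref{eq-g} and $\dv\psi=\theta$, and Theorem~\ref{thm-tree}(b) applies.

(b) Consider a chain of boundary relations from $\Gamma$ to $\wG$. By Theorem~\ref{thm-tree}(a), it gives a partition $S=S_1\sqcup\dots\sqcup S_n$ and trees $\delta_j$ on $S_j\sqcup\{*\}$, where $\delta_j$ is balanced for the hive $h+1_{S_1\cup\dots\cup S_{j-1}}$. For $v\in S_j$ put $\tau_v=\delta_j(v,*)$. Dividing \eqref{eq-bal} by $\tau_v$ and using \eqref{eq-g}, we get
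\begin{equation}\label{eq-appr}
M\theta(v)=\sum_{w\in S_j\setminus\{v\}}\langle v,w\rangle\Big(\frac{\delta_j(v,w)}{\tau_v}-1\Big)-\sum_{w\in S_{j+1}\cup\dots\cup S_n}\langle v,w\rangle.
\end{equation}
On an arrow between $v,w\in S_j$ put
$$\psi=\frac1M\max\Big(\frac{\delta_j(v,w)}{\tau_v}-1,\,0\Big),$$
and put $\psi=0$ on all other arrows. This is symmetric in $v$ and $w$, for if $\delta_j(v,w)$ exceeds one of $\tau_v$, $\tau_w$, then $\tau_v=\tau_w$. In \eqref{eq-appr}, the coefficient of each $\langle v,w\rangle$ differs from $M\psi$ by a number in $[-1,0]$. At most three arrows start at $v$ and at most three end there, so
$$|\dv\psi(v)-\theta(v)|\leq3/M.$$

On each triangle the minimum of $\psi$ occurs at least twice. This is clear if at most one value is nonzero. Otherwise the three vertices lie in one $S_j$ and have the same $\tau$, and it follows from the tree condition. Subtract this minimum from the three arrows of each triangle. The new function $\psi$ is sparse and has the same divergence.

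Consider the subquiver with vertex set $S$ whose arrows are those where $\psi>0$. If none of them leaves a set $C$, then $\sum_C\dv\psi\leq0$. Hence $\sum_C\theta\leq3|S|/M<1$, so this integer is at most $0$. In the same way $\sum_S\theta=0$. By Gale's theorem the subquiver has a $\theta$-flow, which is necessarily sparse.
\end{proof}

\subsection{A network for exact covers}

An instance of {\sc Exact Cover by 3-Sets} consists of three-element subsets $A_1,\ldots,A_n$ of $\{1,\ldots,3m\}$, where $m,n\geq1$. One asks whether some of them form a partition of $\{1,\ldots,3m\}$. This problem is NP-complete \cite[Problem SP2]{gj}.

We build $S$ from translates of a tile with twelve points. Eight of them form the boundary of a square, and four form a connecting path. The {\it label} of a point $(x,y)$ is $7x+2y$ modulo $22$.
$$\begin{array}{c|cccccccc}
\text{name}&\s o&\s a&\s q&\s b&\s z&\s a'&\s p&\s b'\\\hline
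\text{point}&(0,0)&(1,0)&(2,0)&(2,1)&(2,2)&(0,1)&(0,2)&(1,2)\\
\text{label}&0&7&14&16&18&2&4&11
\end{array}$$
$$\begin{array}{c|cccc}
\text{name}&\s c_1&\s c_2&\s c_3&\s c_4\\\hline
\text{point}&(3,0)&(3,-1)&(2,-2)&(2,-3)\\
\text{label}&21&19&10&8
\end{array}$$
Tile $(i,j)$ is the translate by $i(-2,-4)+j(4,-3)$. Let $S$ be the union of the tiles with $1\leq i\leq n$ and $0\leq j\leq3m+1$, where the squares of the tiles with $j=0$ are omitted.

The two translation vectors generate the kernel of the labelling, and an arrow raises the label by $7$, $2$ or $13$. So the tiles are disjoint, and all arrows can be read off from the tables. Those inside a tile are
$$\s o\to\s a\to\s q\to\s b\to\s z,\qquad\s o\to\s a'\to\s p\to\s b'\to\s z,$$
$$\s b\to\s a,\qquad\s b'\to\s a',\qquad\s q\to\s c_1\leftarrow\s c_2\to\s c_3\leftarrow\s c_4.$$
The only other arrows go from $\s c_2$ in tile $(i,j)$ to $\s p$ in tile $(i,j+1)$, and from $\s c_4$ in tile $(i,j)$ to $\s c_1$ in tile $(i+1,j)$. The triangles are $\s a\s q\s b$ and $\s a'\s p\s b'$ in each square, and they are pairwise disjoint.

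For $1\leq j\leq3m+1$ put
$$\kappa_{ij}=5-|A_i\cap\{1,\ldots,j-1\}|\in\{2,3,4,5\},$$
and put $\kappa_{i,0}=\kappa_{i,3m+2}=0$. Let $B_j=1$ for $1\leq j\leq3m$ and $B_0=B_{3m+1}=5m$. On tile $(i,j)$ define $\theta$ by
$$\begin{array}{c|cccccccc}
&\s o&\s z&\s p&\s q&\s c_1&\s c_2&\s c_3&\s c_4\\\hline
\theta&1&1-\kappa_{ij}&-1&\kappa_{ij}-1&-6m&6m&-B_j&B_j
\end{array}$$
and by $\theta=0$ at $\s a,\s b,\s a',\s b'$. Then make three corrections: add $5m$ at $\s c_1$ in tile $(1,0)$, subtract $1$ at $\s c_4$ in tile $(n,j)$ for $1\leq j\leq3m$, and subtract $2m$ at $\s c_4$ in tile $(n,3m+1)$.

\begin{lem}\label{lem-net}
If there is a sparse $\theta$-flow, then there is an exact cover. If there is an exact cover, then there is a $\theta$-flow of forest type.
\end{lem}

\begin{proof}
Let $\psi$ be a sparse $\theta$-flow. Consider the square of tile $(i,j)$ and write $\kappa=\kappa_{ij}$. The only arrow into $\s b$ is $\s q\to\s b$, and it lies in a triangle with $\s b\to\s a$. Hence $\psi(\s b\to\s a)=0$, and likewise $\psi(\s b'\to\s a')=0$. So there are numbers $x,x'$ such that the paths
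\begin{equation}\label{eq-sq}
\s o\to\s a\to\s q,\quad\s o\to\s a'\to\s p,\quad\s p\to\s b'\to\s z,\quad\s q\to\s b\to\s z
\end{equation}
carry the amounts $x$, $1-x$, $x'$ and $\kappa-1-x'$. Sparseness gives $x(\kappa-1-x')=0$ and $(1-x)x'=0$. Since $\kappa\geq2$, it follows that $x\in\{0,1\}$ and $x'=(\kappa-1)x$. Write $x_{ij}=x$. By the conditions at $\s p$ and $\s q$, the arrow entering the square and the arrow leaving it both carry $\kappa_{ij}x_{ij}$.

Let $y_{ij}$ be the value on $\s c_2\to\s c_3$. Then $\s c_4\to\s c_3$ carries $B_j-y_{ij}$, and for $i<n$ the arrow from $\s c_4$ to the next tile carries $y_{ij}$. Now let $1\leq j\leq3m$. Then $0\leq y_{ij}\leq1$ and $y_{nj}=1$. With $y_{0j}=0$, the sum of the conditions at $\s c_1$ and $\s c_2$ is
\begin{equation}\label{eq-node}
\kappa_{ij}x_{ij}-\kappa_{i,j+1}x_{i,j+1}=y_{ij}-y_{i-1,j}.
\end{equation}
The right hand side lies in $[-1,1]$, and both $\kappa_{ij}$ and $\kappa_{i,j+1}$ are at least $2$. So $x_{ij}=x_{i,j+1}$; call this common value $x_i$. The left hand side of \eqref{eq-node} is then $x_i$ if $j\in A_i$, and $0$ otherwise. Summing over $i$, we see that $j$ lies in exactly one set $A_i$ with $x_i=1$.

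Conversely, let $x_i\in\{0,1\}$ describe an exact cover, so that $\sum x_i=m$. Put $x_{ij}=x_i$, and for $0\leq i\leq n$ and $1\leq j\leq3m$ put
$$y_{i,0}=5m-5\sum_{l\leq i}x_l,\qquad y_{ij}=\sum_{l\leq i,\ j\in A_l}x_l,\qquad y_{i,3m+1}=2\sum_{l\leq i}x_l.$$
Then $0\leq y_{ij}\leq B_j$, and \eqref{eq-node} holds for $0\leq j\leq3m+1$. Give the arrows the values described above, and give $\s c_2\to\s c_1$ the value $6m-y_{i-1,j}-\kappa_{ij}x_i\geq0$. This is a $\theta$-flow; the three corrections account for the nonzero values among the $y_{0j}$ and $y_{nj}$.

For fixed $j$, the points $\s c_1,\ldots,\s c_4$ of all tiles $(i,j)$ induce a path $P_j$. In each square, exactly two of the paths \eqref{eq-sq} carry a nonzero amount. They are disjoint, one contains $\s p$, and the other contains $\s q$. For the square of tile $(i,j)$, attach the first to $P_{j-1}$ and the second to $P_j$. Let the two remaining points be parts of their own. Each part then induces a tree, and the flow vanishes between different parts.
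\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
Given an instance of {\sc Exact Cover by 3-Sets}, form $S$ and $\theta$ as above. The diameter of $S$ and $\max|\theta|$ are $O(m+n)$. So Proposition~\ref{prop-flow} yields a thin pair $(\Gamma,\wG)$ in polynomial time. By that proposition and Lemma~\ref{lem-net},
$$\text{a cover exists}\ \Rightarrow\ \Gamma\pb\wG\ \Rightarrow\ \Gamma\lb\wG\ \Rightarrow\ \text{a cover exists}.$$
Hence both relations are NP-hard on thin pairs.

If a thin pair has a balanced tree, it has one of polynomial bit size. Indeed, fix the weak ordering of the values of a given tree. Together with \eqref{eq-bal} and $\delta\geq1$, this is a feasible system of linear equations and inequalities of polynomial size, and each rational solution is a balanced tree. By Theorem~\ref{thm-tree}, such a tree is a certificate for $\pb$.

A chain of distinct tableaux between the members of a thin pair has at most $|\Delta_r|$ steps, all thin. Its hives, with one tree for each step, form a certificate for $\lb$. By Corollary~\ref{cor-real}, checking that they belong to tableaux of the given shape amounts to checking \eqref{eq-rh} and the values on the sides.
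\end{proof}

\section{The deg- and boundary orders are not equivalent}\label{sec-deg}

On the stratum of a strict hive there are functions which are constant on orbits. We show that along certain arcs one of them tends to zero or infinity.

\subsection{Invariants of embeddings with a strict hive}

\begin{lem}\label{lem-inv}
Suppose $h_L$ is strict and $w$ is an interior point. Then
$$\xi_w=\prod_{i=0}^2\frac{\omega_{w+\eps_i}}{\omega_{w-\eps_i}}\in F^\times$$
has the same value for all bases of $L_0,L_1,L_2$ at which no $\omega_p$ vanishes.
\end{lem}

\begin{proof}
Let $p,p'$ be neighbours with the same first coordinate $a$. We claim that the rational function $\omega_p/\omega_{p'}$ does not depend on $U$. This is clear if $a=0$. Otherwise we may write $p=q+e_0+e_1$ and $p'=q+e_0+e_2$. By strictness, the left hand side of \eqref{eq-pl} has order larger than $h_L(p)+h_L(p')$. Regarding $\omega_p,\omega_{p'}$ as functions of the vector $u_a$, we obtain
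$$\omega_p(u)\,\omega_{p'}(u')=\omega_{p'}(u)\,\omega_p(u')\qquad\text{for all }u,u'\in L_0.$$
So the ratio does not depend on $u_a$. It is symmetric in $u_1,\ldots,u_a$, and the claim follows.

The numerator and the denominator of $\xi_w$ each have one factor for each of three consecutive values of the first coordinate. So $\xi_w$ is a product of ratios as in the claim, and it does not depend on $U$. By symmetry it does not depend on $V$ or $W$.
\end{proof}

Thus $\xi_w$ is an isomorphism invariant of embeddings with a strict hive, and it is compatible with extension of the ground field.

\begin{prop}\label{prop-deg}
Let $\Gamma\neq\wG$ be tableaux of the same shape and $d=h_{\wG}-h_\Gamma$. Suppose that $h_\Gamma$ is strict, and that $v+\eps_0$ is interior whenever $d(v)\neq0$. Then $\Gamma\not\leq_{\sf deg}\wG$.
\end{prop}

\begin{proof}
Assume otherwise. Hives increase along a chain of degenerations, so we may replace $\wG$ by the first term different from $\Gamma$ in such a chain. Then the closure of the orbit of some $\varphi\in\V_\Gamma$ meets $\V_{\wG}$. By curve selection there is an arc from $\Gamma$ to $\wG$ whose generic fibre is isomorphic to $\varphi$ over $\overline K$. The invariants $\xi_w$ of this fibre therefore lie in $k^\times$.

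Compute them with the bases from Lemma~\ref{lem-arc}, for which $\omega_p=F_p(s,0)$. It follows that the function $\lambda(p)=\nu(F_p(s,0))$ satisfies $g_\lambda(w)=0$ at every interior point $w$. By (F1), $\lambda$ has the same support as $d$. Choose $v$ in this support with maximal scalar product with $\eps_0$, and put $w=v+\eps_0$. Then $w$ is interior, and $v$ is its only neighbour in the support. So $g_\lambda(w)=-\lambda(v)\neq0$, a contradiction.
\end{proof}

\subsection{An example with four Jordan blocks}

\begin{proof}[Proof of Theorem~\ref{thm-deg}]
By definition, $\leq_{\sf deg}$ is contained in $\lb$. On $\Delta_4$ consider
$$h(a,b,c)=\binom a2+\binom b2+\binom c2+3b+6c-6.$$
Each rhombus inequality has slack $1$, and $g_h=0$. Let $v=(1,1,2)$. Both $h$ and $h+1_{\{v\}}$ are hives. They belong to tableaux $\Gamma$, $\wG$ with $\alpha=\gamma=(6,4,2)$ and $\beta=(9,7,5,3)$. Explicitly, writing partitions as strings of digits,
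\begin{align*}
\Gamma&=[642,\ 6531,\ 7542,\ 7643,\ 8653,\ 8753,\ 9753],\\
\wG&=[642,\ 6531,\ 7542,\ 7643,\ 7753,\ 8753,\ 9753].
\end{align*}
The tree $\delta(v,*)=1$ is balanced, so $\Gamma\pb\wG$ by Theorem~\ref{thm-tree}. The point $v+\eps_0=(1,2,1)$ is interior, so $\Gamma\not\leq_{\sf deg}\wG$ by Proposition~\ref{prop-deg}.
\end{proof}

\end{document}
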